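# Fractional harmonic maps: regularity beyond $L^{2,\infty}$ for spheres, and sharp estimates for arbitrary targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s\in(0,1)\setminus\{\frac12\}$. He, Xiang and Zheng proved $\nabla u\in L^{2,\infty}$ for sphere-valued $s$-harmonic maps that are stationary ($s>\frac12$) or minimizing ($s<\frac12$). We improve this in two directions.

For minimizing, or only stable stationary, maps into $\mathbb S^{d-1}$ with $d\ge3$, we prove $\nabla u\in L^{3,\infty}$. This answers a question of Millot, Pegon and Schikorra. For large $d$ we find the optimal exponent, which is at least $4$.

For stationary maps we remove the assumption that the target is a sphere. This requires a new $\varepsilon$-regularity theorem. All estimates hold for derivatives of every order.

## 1. Results

Let $n\ge2$, and let $N\subset\mathbb R^d$ be a compact smooth submanifold without boundary. We write $D_r(x)$ for balls in $\mathbb R^n$ and $D_r(A)$ for $r$-neighbourhoods. With $\gamma_{n,s}=s4^s\pi^{-n/2}\Gamma(\frac n2+s)/\Gamma(1-s)$, put
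$$\mathcal E_s(u,\Omega)=\frac{\gamma_{n,s}}4\iint_{\mathbb R^{2n}\setminus(\Omega^c)^2}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}},\qquad e_u(x)=\frac{\gamma_{n,s}}2\int\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dy .$$
As in [MPS], $N$-valued maps take values in $N$ a.e. in $\mathbb R^n$.

A map of finite energy is *stationary* if it is critical for compactly supported variations of the domain. It is a *stationary $s$-harmonic map* if it is also critical for the variations $\pi_N(u+t\varphi)$. For $N=\mathbb S^{d-1}$ the equation is $(-\Delta)^su=e_uu$. Such a map is *stable* if its second variation is nonnegative:
$$\int e_V\ge\int e_u|V|^2\qquad\text{for }V=\varphi-(\varphi\cdot u)u,\quad\varphi\in C_c^\infty(\Omega;\mathbb R^d).$$
Minimizers are stationary and stable.

### Previous results

For $s\ne\frac12$ and sphere targets, Millot, Pegon and Schikorra [MPS] proved partial regularity. The singular set has codimension at least $2$ for stationary maps with $s>\frac12$ and for minimizers. For these maps He, Xiang and Zheng proved $\nabla u\in L^p$ for $p<2$ [HXZ1]. They then proved $\nabla u\in L^{2,\infty}$, together with Naber–Valtorta estimates for the singular strata [HXZ2].

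For $s=\frac12$ and $d\ge3$, minimizers have singular set of codimension at least $3$ [MP]. Whether this holds for $s\neq\frac12$ is asked in [MPS, Remark 1.7].

For general targets, partial regularity is known for $s=\frac12$ [Sch, MS], for minimizers on the line [MSY], and for minimizers of a different, intrinsic energy [Ro]. I know of no such result for $\mathcal E_s$ with $n\ge2$ and $s\ne\frac12$. The recent papers [BC, DHSW] treat spheres; see also [KNS].

### New results

Define the regularity scale of order $j$ by
$$r_{u,j}(x)=\sup\Big\{r\le1:\ u\in C^j(D_r(x)),\ \sum_{i=1}^jr^i\sup_{D_r(x)}|\nabla^iu|\le1\Big\},\qquad\sup\emptyset=0 .$$
Let $\operatorname{sing}u$ be the set of points with no neighbourhood in which $u$ is continuous.

A class of maps has **property $(R_q)$** if each member $u$ with $\mathcal E_s(u,D_{10})\le\Lambda$ satisfies the following.

* $u$ is smooth in $D_{10}\setminus\operatorname{sing}u$.
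* For all $j\ge1$ and $0<r<1$,
$$\operatorname{Vol}\,D_r\big(\{x\in D_1:r_{u,j}(x)<r\}\big)\le C(n,s,N,\Lambda,j)\,r^q .$$
* $\operatorname{sing}u\cap D_1$ is $(n-q)$-rectifiable, with $\mathcal H^{n-q}$-measure at most $C(n,s,N,\Lambda)$. It is empty if $q>n$.

Thus the pointwise derivatives $\nabla^ju$ are bounded in $L^{q/j,\infty}(D_1)$. For $q\ge2$ the singular set is $\mathcal H^{n-1}$-null, so $\nabla u$ is also the weak gradient.

For $\ell\ge2$ put
$$\lambda_1(\ell)=4^s\frac{\Gamma(\frac12+s)\Gamma(\frac{\ell+1}2)}{\Gamma(\frac12)\Gamma(\frac{\ell+1}2-s)},\qquad H(\ell)=4^s\frac{\Gamma(\frac{\ell+2s}4)^2}{\Gamma(\frac{\ell-2s}4)^2}.$$
Let $q_*(s)$ be the least $\ell\ge3$ with $\lambda_1(\ell)\le H(\ell)$.

**Theorem 1.** *Let $s\ne\frac12$. Stable stationary $s$-harmonic maps into $\mathbb S^{d-1}$, and in particular minimizers, have*

* *(a) property $(R_2)$ if $d\ge2$;*
* *(b) property $(R_3)$ if $d\ge3$;*
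* *(c) property $(R_q)$ if $d\ge 3$ and $(d-3)\lambda_1(\ell)\ge(d-1)H(\ell)$ for all $3\le\ell<q$.*

*In particular $(R_{q_*(s)})$ holds for all $d\ge d_*(s)$. This exponent is optimal, even for minimizers, when $n,d\ge q_*(s)$. One has $4\le q_*(s)<\infty$, and $q_*(s)=7$ for $s$ near $1$.*

I do not claim that $3$ is optimal for $\mathbb S^2$, or that the condition on $d$ in (c) is optimal.

**Theorem 2.** *For every $N$, stationary $s$-harmonic maps into $N$ have property $(R_2)$ if $s>\frac12$, and property $(R_1)$ if $s<\frac12$.*

Both exponents are optimal. For $s>\frac12$, take $x/|x|$ from the plane into a great circle [MPS, Remark 1.6].

For $s<\frac12$, take any $N$ with more than one point, and the map that jumps across a hyperplane between two points realizing $\operatorname{diam}N$. The chord is normal to $N$ at both ends, so this map is weakly $s$-harmonic. It is stationary because half-spaces are stationary for the fractional perimeter. These examples also show that Theorem 1(b) needs stability.

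We also extend the stratification theorem of [HXZ2]. A map is *$k$-symmetric* if it is $0$-homogeneous and invariant along a $k$-dimensional subspace. Let $u^e$ be the Caffarelli–Silvestre extension, and fix $\gamma_0\ge1$.

The map $u$ is *$(k,\epsilon)$-symmetric on $D_t(x)$* if, for some $k$-symmetric $h$ of locally finite energy, the mean of $|u(x+t\,\cdot)^e-h^e|^{\gamma_0}$ over the unit half-ball is at most $\epsilon$. Let $S^k_{\epsilon,r}$ be the set of $x$ such that $u$ is not $(k+1,\epsilon)$-symmetric on $D_t(x)$ for any $t\in[r,1)$. Put $S^k_\epsilon=\bigcap_rS^k_{\epsilon,r}$. Tangent maps are weak-$*$ limits of $u(x+t_i\,\cdot)$ with $t_i\to0$.

**Theorem 3.** *Let $0<s<1$ and $0\le k<n$. Let $u:\mathbb R^n\to\mathbb R^d$ be stationary in $D_{10}$, with $\mathcal E_s(u,D_{10})+\|u\|_\infty\le\Lambda$. No target or equation is assumed. For $x\in D_1$ and $0<r\le1$,*
$$\operatorname{Vol}\big(D_r(S^k_{\epsilon,r})\cap D_1\big)\le Cr^{n-k},\qquad\mathcal H^k(S^k_\epsilon\cap D_r(x))\le Cr^k,$$
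*where $C=C(n,d,s,\gamma_0,\Lambda,\epsilon)$. The set $S^k_\epsilon\cap D_1$ is $k$-rectifiable. At $\mathcal H^k$-almost all of its points there is a unique $k$-plane along which all tangent maps are invariant.*

### Method

The proofs have three main ingredients.

1. For $s\ne\frac12$, stationarity alone forces $e_u\in H^{-s}_{\rm loc}$ (§3). This replaces the div-curl structure of the sphere. It is a quantitative counterpart of the use of Marstrand's theorem in [MSW, MPS]; compare [CPT].
2. We prove the Naber–Valtorta packing bound [NV1] by a short entropy computation (§5). The functional is a form of the entropy of Perelman and Ni [Ni]. Heat-flow entropy is used for a different concentration problem in [DGPR].
3. To exclude stable cones (§6), we test with conformal fields corrected by Killing fields. This idea is due to X. Li [Li] in the case $s=1$. For $\mathbb S^2$ the leading term vanishes, and we combine a nonlocal quartic term with a conserved current.

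## 2. Preliminaries

Put $m=n-2s$, $a=1-2s$ and $U=u^e$. Points of the upper half-space are $p=(\bar p,z)$, and $\mathbb R^n$ is identified with $\{z=0\}$. Let $B_r(x)$ be the open upper half-ball centred at $x\in\mathbb R^n$.

Put $dw=z^adp$ and $d\mu=|\nabla U|^2dw$. For a subspace $L\subset\mathbb R^n$ define
$$\Theta(x,r)=r^{-m}\mu(B_r(x)),\qquad E(x,r)=r^{-m}\int_{D_r(x)}e_u,$$
$$W(x,r)=r^{-m-2}\int_{B_r(x)}|(p-x)\cdot\nabla U|^2dw,\qquad G_L(x,r)=r^{-m}\int_{B_r(x)}|\nabla_LU|^2dw .$$

The following facts hold for $\mathbb R^d$-valued maps of finite energy in $\Omega$ [MPS, §2].

**(F1)** If $D_{3r}(x)\subset\Omega$, then $\Theta(x,r)\le CE(x,2r)$. The trace inequality gives $[u]^2_{H^s(D_r(x))}\le C\mu(B_{2r}(x))$.

**(F2)** Let $u$ be stationary and $D_r(x)\subset\Omega$. Let $X$ be a smooth vector field compactly supported in $\{|p-x|<r\}$, with $X_{n+1}=0$ on $\{z=0\}$. Then
$$\int\Big[\Big(\operatorname{div}X+a\frac{X_{n+1}}z\Big)|\nabla U|^2-2\sum_{i,j}(\partial_iU\cdot\partial_jU)\,\partial_iX_j\Big]dw=0 .$$

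**(F3)** If $u$ is stationary and $D_R(x)\Subset\Omega$, then $\Theta(x,\cdot)$ is nondecreasing on $(0,R]$, and
$$\Theta(x,R)-\Theta(x,0+)=2\int_{B_R(x)}\frac{|(p-x)\cdot\nabla U|^2}{|p-x|^{m+2}}\,dw .$$
By Fubini's theorem it follows that
$$\sum_{j\ge0}W(x,2^{-j}R)\le\Theta(x,R)-\Theta(x,0+),\qquad\int_0^RW(x,t)\frac{dt}t\le\Theta(x,R).\tag{2.1}$$

We also use standard linear theory [La, FR].

**(F4)** If $(-\Delta)^sh=0$ in $D_1$, then $\|h\|_{C^j(D_\rho)}\le C_{j,\rho}\int|h|(1+|y|)^{-n-2s}dy$ for $\rho<1$.

For compactly supported $g\in L^1$, the Riesz potential $Ig=c|\cdot|^{-m}*g$ solves $(-\Delta)^sIg=g$, and
$$\int e_{Ig}\le C\iint\frac{|g(x)||g(y)|}{|x-y|^m}.$$
The operator $I$ maps $C^\tau_c$ to $L^\infty\cap C^{\tau+2s}_{\rm loc}$ when $\tau>0$ and $\tau,\tau+2s\notin\mathbb Z$.

**Lemma 2.1.** *Let $J\ge1$, $R=2^Jr$ and $D_{2R}(x)\subset\Omega$. Then*
$$E(x,r)\le C\sum_{j=1}^J2^{-3sj/2}\,\Theta(x,2^{j+1}r)+C2^{-2sJ}\min\{E(x,R),\|u\|_\infty^2\}.$$

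*Proof.* Put $D^j=D_{2^jr}(x)$ and $\theta_j=\Theta(x,2^{j+1}r)$. Let $c_j$ be the mean of $u$ on $D^j$. By (F1), the mean of $|u-c_j|^2$ on $D^j$ is at most $C\theta_j$. By telescoping, both $|c_j-c_1|^2$ and the mean of $|u-c_1|^2$ on $D^j$ are at most $Cj\sum_{i\le j}\theta_i$.

Splitting the integral that defines $e_u$ gives
$$E(x,r)\le C\theta_1+Cr^{2s}\int_{\mathbb R^n\setminus D^1}\frac{|u(y)-c_1|^2}{|y-x|^{n+2s}}\,dy .$$
The part over $D^J$, and the cost of replacing $c_1$ by $c_J$ outside $D^J$, are bounded by
$$C\sum_{j\le J}2^{-2sj}j\sum_{i\le j}\theta_i\le C\sum_{i\le J}2^{-3si/2}\theta_i .$$
By Jensen's inequality, the remaining integral over $\mathbb R^n\setminus D^J$ is at most $CR^{-2s}\min\{E(x,R),\|u\|^2_\infty\}$. ∎

**Lemma 2.2.** *Suppose $u_i\rightharpoonup u$ weakly-$*$ in $L^\infty(\mathbb R^n)$, and $W(0,1)+G_L(0,1)\to0$ along $u_i$. Then $u$ is $0$-homogeneous and $L$-invariant.*

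*Proof.* By the Poisson formula, $U_i\to U$ boundedly, and locally smoothly in $\{z>0\}$. So $p\cdot\nabla U$ and $\nabla_LU$ vanish in $B_1$. By analyticity they vanish in the whole half-space. Now let $z\to0$. ∎

## 3. The energy density has finite Riesz energy

In §3 and §4 we assume $s\ne\frac12$, that is, $m\notin\mathbb Z$.

**Lemma 3.1.** *For each $\delta>0$ there is $C_\delta=C(n,d,s,\delta)$ such that every stationary $\mathbb R^d$-valued map satisfies, for $D_{2r}(x)\Subset\Omega$,*
$$\mu(B_r(x))^2\le\delta\,\mu(B_{2r}(x))^2+C_\delta\,r^m\int_{B_{2r}(x)}W(\bar q,4r)\,d\mu(q).$$

*Proof.* Suppose not. After translating, rescaling and multiplying by constants, we find stationary maps with $\mu_i(B_2)=1$, $\mu_i(B_1)^2\ge\delta$ and
$$\int_{B_2}\int_{B_2}|(p-\bar q)\cdot\nabla U_i(p)|^2\,dw(p)\,d\mu_i(q)\to0 .$$
Pass to a subsequence so that, as Radon measures on $\{|p|<2,\ z\ge0\}$,
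$$\mu_i\rightharpoonup\nu,\qquad(\partial_jU_i\cdot\partial_lU_i)_{j,l}\,dw\rightharpoonup P\,\nu .$$
Here $\nu\ne0$, and $P(p)$ is positive semidefinite with trace $1$.

In the limit, $\iint\langle P(p)(p-\bar q),p-\bar q\rangle\,d\nu(p)\,d\nu(q)=0$. The inner integral is continuous in $q$. So for every $q\in\operatorname{spt}\nu$,
$$P(p)(p-\bar q)=0\quad\text{for $\nu$-a.e. }p .$$
Fix $q_0\in\operatorname{spt}\nu$ and let $L=\operatorname{span}\{\bar q-\bar q_0:q\in\operatorname{spt}\nu\}\subset\mathbb R^n$. Then $P$ vanishes on $L$, $\nu$-a.e.

By interior elliptic estimates, $\nu$ has locally bounded density in $\{z>0\}$. If $\nu(\{z>0\})>0$, then $L=\mathbb R^n$. At a.e. point with $z>0$, the matrix $P(p)$ would then vanish on $\mathbb R^n$ and on $p-\bar q_0$. This contradicts $\operatorname{tr}P=1$. Hence $\operatorname{spt}\nu\subset\bar q_0+L$.

Let $\Pi$ be the orthogonal projection of $\mathbb R^{n+1}$ onto $L^\perp$. Apply (F2) with $X=\phi(p)\,\Pi(p-\bar q_0)$, where $\phi$ is a test function. Since $X_{n+1}/z=\phi$, we can pass to the limit. On $\operatorname{spt}\nu$ we have $DX=\phi\Pi$, and $\operatorname{tr}(P\Pi)=1$. Therefore
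$$0=(n+1-\dim L+a-2)\int\phi\,d\nu=(m-\dim L)\int\phi\,d\nu .$$
As $m\notin\mathbb Z$, this gives $\nu=0$, a contradiction. ∎

**Proposition 3.2.** *If $u:\mathbb R^n\to\mathbb R^d$ is stationary in $D_{21}$, then*
$$\iint_{D_{1/2}\times D_{1/2}}\frac{e_u(x)e_u(y)}{|x-y|^{m}}\,dx\,dy\le C(n,d,s)\,E(0,21)^2 .$$

*Proof.* Put $E_0=E(0,21)$, $r_j=2^{-j}$ and
$$t_j=r_j^{-s}\|\Theta(\cdot,r_j)\|_{L^2(D_1)},\qquad t'_j=r_j^{-s}\|E(\cdot,r_j)\|_{L^2(D_1)} .$$
Apply Lemma 3.1 with $r=r_j$, $j\ge0$. Multiply by $r_j^{-2m-2s}$ and integrate over $x\in D_1$. Since $m+2s=n$,
$$t_j^2\le2^{2m+2s}\delta\,t_{j-1}^2+C_\delta'\int_{B_3}W(\bar q,4r_j)\,d\mu(q).$$
Choose $\delta=2^{-2m-2s-1}$, sum over $0\le j\le J$, and absorb. By (2.1) and (F1), letting $J\to\infty$,
$$\sum_{j\ge-1}t_j^2\le C\mu(B_7)^2\le CE_0^2 .$$

Lemma 2.1 with $R=1$ gives
$$t_j'\le C\sum_{i=1}^j2^{-si/2}\,t_{j-i-1}+C2^{-sj}E_0 .$$
By Young's convolution inequality, $\sum_{j\ge0}(t'_j)^2\le CE_0^2$.

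Finally, for $x,y\in D_{1/2}$,
$$|x-y|^{-m}\le C\sum_{j\ge0}r_j^{-m-n}\operatorname{Vol}\{\xi\in D_1:x,y\in D_{r_j}(\xi)\}.$$
So the double integral is at most $C\sum_j(t_j')^2$. ∎

## 4. Small-energy regularity and compactness for every target

Let $Q(\xi)$ be the orthogonal projection onto $(T_\xi N)^\perp$. Extend $\pi_N$ from a neighbourhood of $N$ to a smooth map on $\mathbb R^d$. Taylor's formula for $\zeta-\xi=\pi_N(\zeta)-\pi_N(\xi)$ gives
$$Q(\xi)(\xi-\zeta)=F(\xi,\zeta):=\mathsf B(\xi,\zeta)[\zeta-\xi,\zeta-\xi]\qquad(\xi,\zeta\in N),$$
where $\mathsf B$ is a bilinear map depending smoothly on $(\xi,\zeta)\in\mathbb R^{2d}$.

A weakly $s$-harmonic map satisfies $\langle(-\Delta)^su,\varphi\rangle=\langle(-\Delta)^su,Q(u)\varphi\rangle$. Writing out the right side, we get
$$(-\Delta)^su=f,\qquad f(x)=\gamma_{n,s}\int\frac{F(u(x),u(y))}{|x-y|^{n+2s}}\,dy,\qquad|f|\le C_Ne_u .\tag{4.1}$$

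**Theorem 4.1.** *There are $\varepsilon_0,\theta_0,C_j>0$, depending only on $n,s,N$ and, for $C_j$, on $j$, with the following property. Let $u$ be a stationary $s$-harmonic map into $N$ in $\Omega\Supset D_r(x)$, with $\Theta(x,r)\le\varepsilon_0$. Then $u$ is smooth in $D_{\theta_0r}(x)$, and $|\nabla^ju|\le C_jr^{-j}$ there.*

*Proof. Step 1: decay.* Suppose $D_{21}\subset\Omega$ and $E_0=E(0,21)\le1$. Put $u_1=I(f1_{D_{1/2}})$ and $h=u-u_1$. By (4.1), (F4) and Proposition 3.2,
$$\int e_{u_1}\le CE_0^2 .$$
So $\int_{D_{1/2}}e_h\le CE_0$. If $\bar h$ is the mean of $h$ on $D_{1/2}$, Jensen's inequality gives $\int|h-\bar h|^2(1+|y|)^{-n-2s}dy\le CE_0$. As $h$ is $s$-harmonic in $D_{1/2}$, (F4) yields $e_h\le CE_0$ on $D_{1/4}$.

After scaling, whenever $D_\rho(y)\subset\Omega$, $E(y,\rho)\le1$ and $\theta\le\frac1{84}$,
$$E(y,\theta\rho)\le C\theta^{2s}E(y,\rho)+C\theta^{-m}E(y,\rho)^2 .$$
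Fix $b\in(s,\min\{2s,1\})$ with $b+js\notin\mathbb Z$ for all integers $j\geq -1$. Choose first $\theta$ and then $\varepsilon_1\le1$ so that $C\theta^{2s}+C\theta^{-m}\varepsilon_1\le\theta^b$. Iteration gives
$$E(y,\rho)\le\varepsilon_1\ \Longrightarrow\ E(y,t)\le C(t/\rho)^b\quad\text{for }t\le\rho .$$

*Step 2: Hölder continuity.* Put $\rho_0=2^{-J-1}r$. Lemma 2.1 and monotonicity give $E(x,\rho_0)\le C\varepsilon_0+C2^{-2sJ}$. Fix $J$ and $\varepsilon_0$ so that this is at most $2^{-m}\varepsilon_1$.

Rescale so that $x=0$ and $\rho_0=2$. Then $E(y,1)\le\varepsilon_1$ for $y\in D_1$. By Step 1, $g=f1_{D_1}$ satisfies $\int_{D_t(y)}|g|\le Ct^{m+b}$ for all $y$ and $t$. Summing over dyadic $t$ shows that $Ig$ is bounded and that
$$|Ig(y+\xi)-Ig(y)|\le C\sum_{t\le4|\xi|}t^b+C|\xi|\sum_{t\ge|\xi|}t^{b-1}\le C|\xi|^b .$$
Applying (F4) to $u-Ig$, we get $u\in C^b_{\rm loc}(D_1)$ with uniform bounds.

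*Step 3: bootstrap.* Suppose $u\in C^\beta_{\rm loc}(D_1)$ with $\beta\in b+s\mathbb N_0$. Fix a ball $D'\Subset D_1$. For small $\xi$,
$$\|u(\cdot+\xi)-u\|_{L^\infty(D')}\le C|\xi|^b,\qquad\|u(\cdot+\xi)-u\|_{C^{\beta-s}(D')}\le C|\xi|^s .$$
The product inequality $\|g_1g_2\|_{C^\tau}\le C(\|g_1\|_{C^\tau}\|g_2\|_\infty+\|g_1\|_\infty\|g_2\|_{C^\tau})$ then gives
$$\|F(u,u(\cdot+\xi))\|_{C^{\beta-s}(D')}\le C|\xi|^{b+s}.$$

Split the kernel in (4.1) with a smooth cutoff near $x=y$. The near part of $f$ lies in $C^{\beta-s}(D')$, because $b+s>2s$. In the far part, for fixed $y$, the integrand has $C^\beta(D')$-norm at most $C(1+|y|)^{-n-2s}$.

Hence $f\in C^{\beta-s}_{\rm loc}$, and (F4) gives $u\in C^{\beta+s}_{\rm loc}(D_1)$. All bounds are uniform. Induction finishes the proof. ∎

**Lemma 4.2.** *Let $u_i$ be stationary $s$-harmonic maps into $N$ in $D_{R_i}$, where $R_i\to\infty$. Assume $\limsup_i\Theta_{u_i}(0,R)<\infty$ for each $R$. Then a subsequence converges a.e. to a map $u$, and*
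$$\int_{D_R}e_{u_i-u}\to0\quad\text{for all }R .$$
*The limit is a stationary $s$-harmonic map in every ball. It is stable if $N$ is a sphere and the $u_i$ are stable. It is nonconstant if $\liminf_i\Theta_{u_i}(0,1)>0$.*

*Proof.* By (F1) and boundedness, $e_{u_i}$ is locally bounded in $L^1$. So we may assume $u_i\to u$ a.e. and $e_{u_i}dx\rightharpoonup\nu$. By Proposition 3.2 and lower semicontinuity,
$$\int_{D_1(x)}|x-y|^{-m}d\nu(y)<\infty\quad\text{for $\nu$-a.e. }x .$$
At such a point $r^{-m}\nu(D_r(x))\to0$. By (F1) and Theorem 4.1, the $u_i$ are then bounded in $C^1$ near $x$ for large $i$. So the closed set $\Sigma$ of points with no such neighbourhood is $\nu$-null.

Given $R$ and $\eta$, choose a bounded open $O\supset\Sigma\cap\overline{D_R}$ with $\nu(\overline O)\le\eta$. By Fatou's lemma, $\limsup\int_Oe_{u_i-u}\le4\eta$. By dominated convergence, $\int_{D_R\setminus O}e_{u_i-u}\to0$. This proves strong convergence.

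The inner, outer and second variations are double integrals whose integrands converge a.e. They are dominated by a fixed integrable function plus a multiple of the integrand of $\mathcal E_s(u_i,D_R)$. So they pass to the limit. The last assertion follows from (F1). ∎

If $u$ is continuous at $x$, its blow-ups at $x$ are constant. Lemma 4.2 then gives $\Theta(x,0+)=0$. Hence $u$ is smooth outside $\operatorname{sing}u$, and
$$\operatorname{sing}u=\{x:\Theta(x,0+)\ge\varepsilon_0\}.$$

## 5. Packing by entropy, and proof of Theorem 3

Let $u$ be as in Theorem 3. By (F1) and the bound $|\nabla U|\le C\|u\|_\infty/z$, there is $A=A(n,d,s,\Lambda)$ with $\Theta(x,3)\le A$ on $D_3$. For $\tau>0$ and $r\ge0$ define
$$T^k(\tau,r)=\{x\in D_3:\ G_L(x,\rho)\ge\tau\text{ whenever }\dim L=k+1,\ r<\rho\le1\}.$$

We use a form of the $L^2$ best-approximation estimate of [NV1]. Let $\sigma$ be a compactly supported probability measure on $\mathbb R^n$, with mean $\bar x$ and covariance eigenvalues $\kappa_1\ge\dots\ge\kappa_n$. Let $L$ be spanned by the first $k+1$ eigenvectors. For every $p$,
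$$\kappa_{k+1}|\nabla_LU(p)|^2\le\int|(x-\bar x)\cdot\nabla U(p)|^2d\sigma(x)\le\int|(p-x)\cdot\nabla U(p)|^2d\sigma(x).$$
So for $x'\in T^k(\tau,r)$ and $r<\rho\le1$,
$$\min_{V}\int\operatorname{dist}(x,V)^2d\sigma=\sum_{i>k}\kappa_i\le\frac n{\tau\rho^m}\int\!\!\int_{B_\rho(x')}|(p-x)\cdot\nabla U|^2\,dw\,d\sigma(x),\tag{5.1}$$
where $V$ ranges over affine $k$-planes.

**Proposition 5.1.** *Let $0<r\le R\le1$. Every $r$-separated set $F\subset T^k(\tau,r)\cap D_R(x_0)$ satisfies*
$$\#F\le Ce^{CA/\tau}(R/r)^k,\qquad C=C(n,s).$$

*Proof.* Rescale so that $R=1$ and $x_0=0$. Let $X$ be uniformly distributed on $F$, and let $Z$ be an independent standard Gaussian in $\mathbb R^n$. Let $\psi_t$ be the density of $Y_t=X+\sqrt tZ$, and put $h(t)=-\int\psi_t\log\psi_t$.

Since $\partial_t\psi_t=\frac12\Delta\psi_t$, the classical entropy identities (see [Vi]) read
$$h'=\tfrac12\mathbb E|\nabla\log\psi_t|^2=-\tfrac12\mathbb E\,\Delta\log\psi_t,\qquad h''=-\tfrac12\mathbb E|\nabla^2\log\psi_t|^2,$$
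with all functions evaluated at $Y_t$. Direct differentiation gives
$$t\,\nabla^2\log\psi_t(y)=C_t(y)-\mathrm{Id},\qquad C_t(y)=t^{-1}\operatorname{Cov}(X\mid Y_t=y).$$
In particular $0\le th'\le n/2$.

Let $b(t)$ be the expected sum of the $n-k$ smallest eigenvalues of $C_t(Y_t)$. Since $(1-\kappa)^2\ge1-2\kappa$,
$$(h-th')'=\frac1{2t}\,\mathbb E|\mathrm{Id}-C_t|^2\ge\frac{n-k-2b(t)}{2t}.$$
We have $h(1)\le C$, because $Y_1$ has bounded second moment. By separation, $\psi_{r^2}\le Cr^{-n}/\#F$, so $h(r^2)\ge\log(r^n\#F)-C$. Integrating from $r^2$ to $1$ gives
$$\log\#F\le k\log\frac1r+C+2\int_r^1b(\rho^2)\frac{d\rho}\rho .\tag{5.2}$$

Apply (5.1) to the law of $X$ given $Y_{\rho^2}=y$, taking for $x'$ a point of $F$ nearest to $y$. Each $x\in F$ satisfies $|x-x'|\le\min\{2|x-y|,2\}$. Taking expectations,
$$b(\rho^2)\le\frac n\tau\,\mathbb E\int_{B_3(X)}\rho^{-m-2}\,1_{\{|p-X|<\rho(1+2|Z|)\}}\,|(p-X)\cdot\nabla U|^2\,dw .$$
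Integrate in $d\rho/\rho$ and use (F3):
$$\int_r^1b(\rho^2)\frac{d\rho}\rho\le\frac n\tau\,\mathbb E\big[(1+2|Z|)^{m+2}\,\Theta(X,3)\big]\le\frac{CA}\tau .$$
Insert this in (5.2). ∎

Put $T=T^k(\tau,0)$, which is relatively closed in $D_3$. Taking maximal separated sets, we get for $r\le1$
$$\operatorname{Vol}D_r(T^k(\tau,r))\le Ce^{CA/\tau}r^{n-k},\qquad\mathcal H^k(T\cap D_r(x))\le Ce^{CA/\tau}r^k .\tag{5.3}$$

**Lemma 5.2.** *The set $T$ is $k$-rectifiable.*

*Proof.* For $k=0$ it is finite. For $k\ge1$, let $\nu=\mathcal H^k|_T$ and
$$\beta(x,\rho)^2=\rho^{-k-2}\min_V\int_{D_\rho(x)}\operatorname{dist}(y,V)^2d\nu(y).$$
For $x\in T$, (5.1) gives $\beta(x,\rho)^2\le C\rho^{-k}\int_{D_\rho(x)}W(y,2\rho)\,d\nu(y)$. By Fubini's theorem, (5.3) and (2.1),
$$\int\!\!\int_0^1\beta(x,\rho)^2\,\frac{d\rho}\rho\,d\nu(x)<\infty .$$
Azzam and Tolsa [AT] proved that a measurable set of finite $\mathcal H^k$-measure is $k$-rectifiable if this inner integral is finite a.e. on it. ∎

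**Lemma 5.3.** *For each $\eta\in(0,1)$ there are $\tau,c>0$, depending only on $\eta,A,m$, with the following property. If $x\in D_3\setminus T^k(\tau,r/c)$, then*
$$W(x,t)+G_L(x,t)\le\eta$$
*for some $t\in[r,\eta]$ and some $L$ of dimension $k+1$.*

*Proof.* Put $c=\eta e^{-2A/\eta}$ and $\tau=c^m\eta/2$. There are $L$ and $\rho\in(r/c,1]$ with $G_L(x,\rho)<\tau$. By (2.1), some $t\in[c\rho,\eta\rho]$ has $W(x,t)\le\eta/2$. Also $G_L(x,t)\le c^{-m}\tau=\eta/2$. (Compare [NV2, Lemma 32].) ∎

**Proof of Theorem 3.** There is $\eta\in(0,1)$ such that, for $x\in D_3$, $t<1$ and $\dim L=k+1$, the bound $W(x,t)+G_L(x,t)\le\eta$ implies $(k+1,\epsilon)$-symmetry on $D_t(x)$.

Indeed, otherwise rescale and rotate a sequence of counterexamples. By Lemma 2.2, a weak-$*$ limit is $(k+1)$-symmetric. It has locally finite energy by (F1) and homogeneity. The extensions converge in $L^{\gamma_0}(B_1)$, a contradiction.

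By Lemma 5.3,
$$S^k_{\epsilon,r}\cap D_3\subset T^k(\tau,r/c),\qquad S^k_\epsilon\cap D_3\subset T .$$
The estimates follow from (5.3), the volume bound being trivial for $r\geq c$. Rectifiability follows from Lemma 5.2.

By Egorov's theorem, $T$ is, up to a null set, a countable union of compact sets $T'$ on which $\Theta(\cdot,\rho)\to\Theta(\cdot,0+)$ uniformly. At a.e. $x\in T'$, the set $T'$ has an approximate tangent plane $L$.

Let $\varphi=\lim u(x+t_i\,\cdot)$ be a tangent map, and let $\xi\in L$. There are $y_i\in T'$ with $(y_i-x)/t_i\to\xi$. By (2.1), $W(y_i,t_i)\to0$. By Lemma 2.2, $\varphi$ is homogeneous about $\xi$. This holds for all $\xi\in L$, so $\varphi$ is $L$-invariant.

If $x\in S^k_\epsilon$, no tangent map at $x$ is $(k+1)$-symmetric. So $L$ is unique. ∎

## 6. Stable cones

The notation of this section is independent of §§2–5.

**Theorem 6.1.** *Let $0<s<1$ and $\ell\geq2$. Let $u:\mathbb R^\ell\setminus\{0\}\to\mathbb S^{d-1}$ be smooth, $0$-homogeneous, $s$-harmonic and stable in $\mathbb R^\ell\setminus\{0\}$. Then $u$ is constant in each of these cases:*

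* *(i) $(d-3)\lambda_1(\ell)\ge(d-1)H(\ell)$;*
* *(ii) $\ell=2$ and $d\ge3$.*

### 6.1 Reduction to the sphere, and case (i)

Integrals and norms on $S=\mathbb S^{\ell-1}$ refer to the uniform probability measure. Put $\alpha=\frac\ell2-s$ and $\bar\gamma=\gamma_{\ell,s}\mathcal H^{\ell-1}(S)$. For $x,y\in S$ define
$$P(\tau)=(2\cosh\tau-2x\cdot y)^{-\frac\ell2-s},\qquad K=\bar\gamma\int_{\mathbb R}\cosh(\alpha\tau)P\,d\tau,\qquad K_*=\bar\gamma\int_{\mathbb R}P\,d\tau .$$
The kernel $M=K-K_*$ is positive and integrable. Define the operators
$$\mathcal LX(x)=\mathrm{p.v.}\!\int K\,(X(x)-X(y))\,dy,\qquad MX(x)=\int M\,X(y)\,dy .$$

In polar coordinates, $\mathcal L$ and $\mathcal L+M$ represent $(-\Delta)^s$ on functions homogeneous of degree $0$ and $-\alpha$, respectively. Put $\Phi(x)=\Gamma(x+s)/\Gamma(x)$. By the formula for Fourier transforms of homogeneous functions [SW, Ch. IV], their eigenvalues on spherical harmonics of degree $j$ are
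$$\lambda_j=4^s\,\Phi(\tfrac j2)\,\Phi(\tfrac j2+\alpha),\qquad\lambda_j^*=4^s\,\Phi(\tfrac{j+\alpha}2)^2 .$$
The sequence $\lambda_j$ is increasing, with $\lambda_0=0$ and $\lambda_1=\lambda_1(\ell)$. Also $\lambda_0^*=H:=H(\ell)$. Thus $\int M\,dy=H$, and the operator $M$ has norm $H$.

For $V(e^tx)=e^{-\alpha t}Y(t,x)$, the ground state representation [FLS] reads
$$\frac1{\mathcal H^{\ell-1}(S)}\int_{\mathbb R^\ell}e_V=\frac{\bar\gamma}2\iint_{(\mathbb R\times S)^2}P(t-t')\,|Y(t,x)-Y(t',y)|^2+H\int_{\mathbb R\times S}|Y|^2 .$$
Take $Y=\chi(t/T)X(x)$ with $\chi\in C_c^\infty(\mathbb R)$ and $X\perp u$ smooth. Divide the stability inequality by $T$ and let $T\to\infty$. This gives
$$\mathcal Q(X)+\langle MX,X\rangle\ge0,\qquad\mathcal Q(X):=\langle(\mathcal L-e_u)X,X\rangle .\tag{6.1}$$

Write $u_x=u(x)$, and put
$$g=1-u_x\cdot u_y=\tfrac12|u_x-u_y|^2,\qquad E=\iint Kg=\langle\mathcal Lu,u\rangle=\int e_u,\qquad R=\iint K_*g^2 .$$
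If $u$ is nonconstant, then $R>0$.

For $c\in\mathbb R^d$, put $w=1-c\cdot u$ and consider the tangent fields
$$X_i=w\,\mathbf e_i-u^i(u-c),\qquad i=1,\dots,d .$$
The field $X_i$ differs from $\mathbf e_i-u^iu$ by a linear function of $u$. Such functions lie in the kernel of $\mathcal L-e_u$. Hence
$$\sum_i\mathcal Q(X_i)=\iint K(2g-g^2)-(d-1)E=-(d-3)E-\iint Kg^2 .$$
Moreover,
$$\sum_iX_i(x)\cdot X_i(y)=(d-2)w_xw_y+(1-g)(u_x-c)\cdot(u_y-c),$$
and $(u_x-c)\cdot(u_y-c)=\frac12(|u_x-c|^2+|u_y-c|^2)-g$. Summing (6.1) over $i$ therefore gives
$$(d-3)E+R+\iint Mg\,|u_x-c|^2\le(d-2)\langle Mw,w\rangle+\langle M(u-c),u-c\rangle .\tag{6.2}$$

Put
$$\bar u=\int u,\qquad\tilde u=u-\bar u,\qquad\beta=|\bar u|,\qquad v=\|\tilde u\|^2=1-\beta^2 .$$
Then $E\ge\lambda_1v$. For $c=\bar u$ we have $|w|=|u\cdot\tilde u|\le|\tilde u|$. So (6.2) yields
$$(d-3)\lambda_1v+R\le(d-1)Hv .$$
This proves (i).

### 6.2 Constants in dimension two

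From now on $\ell=2$, so $\alpha=1-s$. The kernels depend only on the angular distance $\theta\in(0,\pi]$. Put
$$\delta=s(1-s)^2\le\tfrac4{27},\qquad\kappa=\sup_{j\ge1}(\lambda_j^*-\lambda_j)\le H,\qquad J(\theta)=\int_\theta^\pi K(\theta')\,d\theta' .$$

**Lemma 6.2.** *For all $s\in(0,1)$ and $j\ge1$,*
$$0\le\lambda_j^*-\lambda_j\le1.08\,\delta\,\frac{\lambda_j}{j^2},\qquad\kappa\le1.08\,\delta\lambda_1,\qquad\kappa\le\tfrac65sH,\qquad H+\kappa\le\lambda_1,\tag{6.3}$$
$$\int_S\frac1{K_*}\le\frac{1+s}{\pi s(1-s)\lambda_1},\qquad\int_S\frac{J^2}{K_*}\le\frac{(1+s)\lambda_1}{2s}.\tag{6.4}$$

*Proof.* Malmsten's integral for $\log\Gamma$ gives
$$\log\frac{\lambda_j^*}{\lambda_j}=\int_0^\infty e^{-jt/2}\,(1-e^{-\alpha t/2})^2\,\frac{1-e^{-st}}{1-e^{-t}}\,\frac{dt}t .$$
The function $\omega(t)=(1-e^{-t})/t$ is log-convex with $\omega(0)=1$. Since $\alpha+s=1$, it follows that $\omega(\alpha t/2)^2\omega(st)\le\omega(t)$. Hence
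$$0\le\log(\lambda_j^*/\lambda_j)\le\delta/j^2 .$$
As $e^x-1\le1.08x$ on $[0,\frac4{27}]$, the first claim follows. We also get $\lambda_j^*-\lambda_j\le\delta\lambda_j^*/j^2$.

Next, $\lambda_j=\int_SK(1-\cos j\theta)$ and $\lambda_j^*=H+\int_SK_*(1-\cos j\theta)$. So $\lambda_j\le j^2\lambda_1$ and $\lambda^*_j\le j^2\lambda_1^*$. This gives $\kappa\le1.08\,\delta\lambda_1$ and $\kappa\le\delta\lambda_1^*$.

With $\phi(x)=\Gamma(x+1)/\Gamma(x+\frac12)$, we have
$$(1-s)^2\lambda_1^*/H=4\,\phi(\tfrac s2)^2\,\phi(\tfrac{1-s}2)^2 .$$
The right side is log-concave in $s$ and symmetric about $\frac12$. It equals $1$ at $s=0$. At $s=\frac12$ it is less than $\frac65$, since $\phi(\frac14)=0.7396\ldots<0.74$. So it lies in $[1,\frac65]$. Therefore $\kappa\le\frac65sH$. Since $(1-s)^2(1+2s)\le1$, also
$$H+\kappa\le\big((1-s)^2+\delta\big)\lambda_1^*\le(1-\delta)\lambda_1^*\le\lambda_1 .$$

For (6.4), put $G=\Gamma(1+s)/\Gamma(1-s)$, so that $\bar\gamma=2s4^sG$. Put
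$$b_s=\frac{\Gamma(1+2s)}{\Gamma(1+s)^2}=\frac1\pi\int_0^\pi(2\sin\theta)^{2s}d\theta .$$
By convexity in $s$, $b_s\le1+s$.

Let $\sigma=\sin\frac\theta2$. The substitution $\sinh\frac\tau2=\sigma y$ gives
$$K_*=\frac{sG}{\sigma^{1+2s}}\int_{\mathbb R}\frac{(1+y^2)^{-1-s}}{\sqrt{1+\sigma^2y^2}}\,dy\ \ge\ \frac{sG}{\sigma^{1+2s}}\int_0^\pi\sin^{1+2s}t\,dt .$$
Hence $\int_SK_*^{-1}\le1/(\pi sG)$. The duplication formula gives
$$\frac{\lambda_1}G=b_s\int_0^1(1-y^2)^{-s}dy\le\frac{1+s}{1-s}.$$
This proves the first bound in (6.4).

Finally, $J(\theta)/\bar\gamma$ is the integral of $|\xi-\mathbf e_1|^{-2-2s}$ over the planar sector $\theta<\arg\xi<\pi$. The divergence theorem, applied to $(\xi-\mathbf e_1)|\xi-\mathbf e_1|^{-2-2s}$, gives
$$J(\theta)=\frac{\bar\gamma\sin\theta}{2s}\int_{\mathbb R}\cosh(s\tau)P_\theta(\tau)\,d\tau .$$
The ratio $P_\theta/P_\pi$ decreases in $|\tau|$. So the $P_\theta$-weighted mean of $\cosh(s\tau)$ is at most its $P_\pi$-weighted mean. The latter is $B(1,1+2s)/B(1+s,1+s)=b_s$. Thus
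$$J/K_*\le b_s\sin\theta/(2s).$$
Integration by parts gives $\int_SJ\sin\theta=\lambda_1$, and the second bound follows. ∎

### 6.3 Two lower bounds for $R$

Put $\Delta=\langle M\tilde u,\tilde u\rangle$. By (6.3), $0\le\Delta\le\kappa v$ and $\|M\tilde u\|^2\le\kappa\Delta$.

**Lemma 6.3.** *We have*
$$v\Delta\le0.344\,(1-s^2)R,\qquad(1-v)\Delta\le0.54\,(1-s)(1-s^2)R .$$

*Proof.* Since $v=\iint g$, the Cauchy–Schwarz inequality gives $v^2\le R\int_SK_*^{-1}$. Now use $v\Delta\le\kappa v^2$, Lemma 6.2, and $1.08/\pi<0.344$. This proves the first bound.

The second bound uses the equation. Identify $S$ with $\mathbb R/2\pi\mathbb Z$. On the triangle $\{a,b>0,\ a+b<\pi\}$ put $d\nu=\frac1{2\pi}K(a+b)\,da\,db$. Define
$$\mathcal Du(x)=\int\big(u(x+b)-u(x-a)\big)\,d\nu,\qquad\Omega(x)=\int u(x-a)\wedge u(x+b)\,d\nu .$$
Both integrals converge absolutely, because $K\le C\theta^{-1-2s}$.

On the mode $e^{ijx}$, $j\neq0$, the operator $\mathcal D$ has multiplier $i\lambda_{|j|}/j$. It kills constants. So $\mathcal Du$ has mean zero. By (6.3) and $\lambda_j\ge\lambda_1$,
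$$\Delta\le\frac{1.08\,\delta}{\lambda_1}\|\mathcal Du\|^2 .\tag{6.5}$$

We can write $\Omega(x)=\frac1{2\pi}\int_0^\pi K(\theta)\int_{x-\theta}^xu(y)\wedge u(y+\theta)\,dy\,d\theta$. Hence $\Omega'=-u\wedge\mathcal Lu=0$, and $\Omega$ is constant.

Put $p=u(x-a)-u(x)$ and $q=u(x+b)-u(x)$. Then
$$u\wedge\mathcal Du-\Omega=-\int p\wedge q\,d\nu,\qquad u\cdot\mathcal Du=\frac12\int(|p|^2-|q|^2)\,d\nu .$$
The pair $\big(p\wedge q,\frac12(|p|^2-|q|^2)\big)$ has norm at most $\frac12(|p|^2+|q|^2)$. Both marginals of $\nu$ have density $J/2\pi$. Therefore
$$|u\wedge\mathcal Du-\Omega|^2+|u\cdot\mathcal Du|^2\le\Big(\int_SJg\,dy\Big)^2\le\int_S\frac{J^2}{K_*}\cdot\int_SK_*g^2\,dy .$$

We have $|\mathcal Du|^2=|u\wedge\mathcal Du|^2+|u\cdot\mathcal Du|^2$. The variance of $u\wedge\mathcal Du$ is at most $\|u\wedge\mathcal Du-\Omega\|^2$. Its mean is $\int\tilde u\wedge\mathcal Du$, whose squared norm is at most $v\|\mathcal Du\|^2$. Hence
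$$(1-v)\|\mathcal Du\|^2\le R\int_SJ^2/K_* .$$
Combine this with (6.4) and (6.5). ∎

### 6.4 Proof of case (ii)

Suppose $R>0$. We use (6.2) with $c=\bar u$ or $c=\bar u/\beta$. In both cases $0\le\int w\le v$, and $w$ has variance at most $v$. By (6.3),
$$\langle Mw,w\rangle\le(H+\kappa)v\le\lambda_1v\le E .$$
Since $d\ge3$, we may drop $(d-3)(E-\langle Mw,w\rangle)$ from (6.2). Also $\int Mg\,dy=H(1-\bar u\cdot u)-u\cdot M\tilde u$. Thus
$$R+\int|u-c|^2\big[H(1-\bar u\cdot u)-u\cdot M\tilde u\big]\le\langle Mw,w\rangle+H|\bar u-c|^2+\Delta .\tag{6.6}$$

*Case $\beta\le\frac35$.* Take $c=\bar u$ and put $f=\bar u\cdot\tilde u$. Then $|u-c|^2=v-2f$, $w=v-f$ and $\int f=0$. So (6.6) gives
$$R\le(1+v)\Delta+2\|f\|\sqrt{\kappa\Delta}-(2H-\kappa)\|f\|^2\le\Big(1+v+\frac\kappa H\Big)\Delta .$$
We have $v\ge\frac{16}{25}$ and $\kappa/H\le\frac65s$. By Lemma 6.3,
$$R\le\frac{41+30s}{16}\,v\Delta\le\frac{0.344}{16}(41+30s)(1-s^2)R .$$
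But $(41+30s)(1-s^2)\le41+30s-41s^2<46.5$, and $0.344\cdot46.5<16$. This is a contradiction.

*Case $\beta>\frac35$.* Take $c=\bar u/\beta$. Then $|u-c|^2=2w$, $\int w=1-\beta$ and $1-\bar u\cdot u=1-\beta+\beta w$. Also $\kappa/(2H\beta)\le s$. So (6.6) gives
$$R\le\Delta+2\|w\|\sqrt{\kappa\Delta}-(2H\beta-\kappa)\|w\|^2\le\frac{\Delta}{1-\kappa/(2H\beta)}\le\frac\Delta{1-s}.$$
Adding the two bounds of Lemma 6.3, we get
$$R\le(1+s)(0.884-0.54s)R\le0.94R .$$
This is again a contradiction. Theorem 6.1 is proved. ∎

## 7. Proofs of Theorems 1 and 2

We return to the notation of §§2–5. Put $k=\max\{n-q,-1\}$. It suffices to find $\eta=\eta(n,s,N,\Lambda)\in(0,1)$ such that, for $x\in D_3$, $t\le\eta$ and $\dim L=k+1$,
$$W(x,t)+G_L(x,t)\le\eta\ \Longrightarrow\ \Theta(x,t/2)\le\varepsilon_0 .\tag{7.1}$$
Indeed, Lemma 5.3, (7.1) and Theorem 4.1 then give constants $c_j>0$ with
$$\{x\in D_1:r_{u,j}(x)<c_jr\}\subset T^k(\tau,r/c),\qquad\operatorname{sing}u\cap D_1\subset T^k(\tau,0).$$
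Property $(R_q)$ follows from (5.3) and Lemma 5.2. If $k=-1$, then $L=\{0\}$, Lemma 5.3 still holds, and $T^{-1}(\tau,r)$ is empty for $r<1$.

### Proof of Theorem 2

Here $q=\lceil2s\rceil$, so $\dim L=n-q+1>m$. Rescale so that $x=0$ and $t=1$. Let $\phi=\phi(|p|)$ be a nonincreasing cutoff, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Let $p^\perp$ be the component of $p$ orthogonal to $L$.

Applying (F2) with $X=\phi\,p^\perp$ gives
$$(\dim L-m)\int\phi\,d\mu=2\int\phi|\nabla_LU|^2dw+\int\frac{|\phi'|}{|p|}\Big[2(p\cdot\nabla U)\cdot(p^\perp\cdot\nabla U)-|p^\perp|^2|\nabla U|^2\Big]dw .$$
The bracket is at most $|p\cdot\nabla U|^2$. So
$$\Theta(x,t/2)\le C\big(G_L(x,t)+W(x,t)\big),$$
which gives (7.1). ∎

### Proof of Theorem 1

Suppose (7.1) fails for every $\eta$. Rescale and rotate a sequence of counterexamples. Lemmas 4.2 and 2.2 give a nonconstant, $(k+1)$-symmetric, stable stationary $s$-harmonic map on $\mathbb R^n$. Among all such maps choose $u$ whose subspace $L$ of translation invariance has maximal dimension. Put $\ell=n-\dim L$, so that $1\le\ell\le q-1$.

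*The map $u$ is smooth outside $L$.* Suppose $x_0\notin L$ is singular. By homogeneity, $x_0\cdot\nabla U=-(p-x_0)\cdot\nabla U$. So $W(x_0,t)+G_{L+\mathbb Rx_0}(x_0,t)\to0$ as $t\to0$. By Lemmas 4.2 and 2.2, a blow-up at $x_0$ contradicts maximality.

Write $u(x',x'')=u_0(x')$ with $x'\in\mathbb R^\ell$. Integrating out $x''$ shows that $u_0$ has locally finite energy and satisfies $(-\Delta)^su_0=e_{u_0}u_0$. Test stability with $\varphi(x')\chi(x''/T)$ and let $T\to\infty$. By Plancherel's theorem, $u_0$ is stable. If $\ell\ge2$, this contradicts Theorem 6.1.

*The case $\ell=1$* (compare [MSY]). Here $u_0$ jumps between two points $\xi\ne\xi'$, and finite energy forces $s<\frac12$. The equation makes $\xi-\xi'$ parallel to $\xi$. So $\xi'=-\xi$ and $e_{u_0}=\gamma_{1,s}s^{-1}|x|^{-2s}$.

Test stability in a fixed direction orthogonal to $\xi$. By density, $\int e_\chi\ge\int e_{u_0}\chi^2$ for all $\chi\in H^s(\mathbb R)$. For $\chi=1_{[-1,1]}$ this reads
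$$\frac{\gamma_{1,s}}s\cdot\frac{2^{1-2s}}{1-2s}\ge\frac{\gamma_{1,s}}s\cdot\frac2{1-2s},$$
which is false. This proves (a), (b) and (c).

*The number $q_*$.* It is finite because $\lambda_1(\ell)\asymp\ell^s$ and $H(\ell)\asymp\ell^{2s}$ as $\ell\to\infty$. For $3\le\ell<q_*$ we have $\lambda_1(\ell)>H(\ell)$. So (c) applies with $q=q_*$ for all large $d$.

As $s\to1$, $\lambda_1(\ell)\to\ell-1$ and $H(\ell)\to(\ell-2)^2/4$. Hence $q_*=7$ for $s$ near $1$.

In the notation of §6, $\lambda_1/H=\Phi(\frac12)\Phi(\frac12+\alpha)/\Phi(\frac\alpha2)^2$. This decreases in $\alpha$, because $\Phi$ is log-concave. For $\ell=3$ it therefore exceeds $\Phi(\frac12)\Phi(2)/\Phi(\frac34)^2$. The logarithm of the last expression vanishes at $s=0$, and its $s$-derivative is
$$\sum_{x\in s+\mathbb N_0}\Big(\frac2{x+\frac34}-\frac1{x+\frac12}-\frac1{x+2}\Big)=\sum_{x\in s+\mathbb N_0}\frac{x+\frac18}{(x+\frac34)(x+\frac12)(x+2)}>0 .$$
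So $q_*\ge4$.

*Optimality.* Let $\ell=q_*\le\min\{n,d\}$ and $u=(x'/|x'|,0)$ with $x'\in\mathbb R^\ell$. Then $(-\Delta)^su=\lambda_1(\ell)|x'|^{-2s}u$. We argue as Jäger and Kaul [JK] did for $s=1$.

Any sphere-valued competitor $u+V$, with $V$ compactly supported, satisfies $u\cdot V=-\frac12|V|^2$. So twice its excess energy equals
$$\int e_V-\lambda_1(\ell)\int\frac{|V|^2}{|x'|^{2s}} .$$
This is nonnegative by the sharp Hardy inequality in the variable $x'$, whose constant is $H(\ell)\ge\lambda_1(\ell)$; see [FLS]. Thus $u$ is minimizing. Its singular set has codimension $q_*$, and $\nabla u\notin L^{q_*}(D_1)$. ∎

## References

* [AT] J. Azzam, X. Tolsa, *Characterization of $n$-rectifiability in terms of Jones' square function: Part II*, Geom. Funct. Anal. 25 (2015).
* [BC] M. Badran, G. Cozzi, *Uniform small energy regularity for fractional geometric problems*, arXiv:2605.06128.
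* [CPT] V. Chousionis, L. Prat, X. Tolsa, *Square functions of fractional homogeneity and Wolff potentials*, arXiv:1410.5272.
* [DGPR] G. De Philippis, L. Gennaioli, A. Pigati, F. Rindler, *Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael–Simon inequality*, arXiv:2609.34573.
* [DHSW] H. Du, T. Huang, A. Schikorra, C. Wang, *Partial regularity of heat flow of fractional harmonic maps to spheres*, arXiv:2610.29191.
* [FLS] R. Frank, E. Lieb, R. Seiringer, *Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators*, J. Amer. Math. Soc. 21 (2008).
* [FR] X. Fernández-Real, X. Ros-Oton, *Integro-Differential Elliptic Equations*, Birkhäuser, 2024.
* [HXZ1] Y. He, C.-L. Xiang, G.-F. Zheng, *A global regularity theory for sphere-valued fractional harmonic maps*, arXiv:2409.02442.
* [HXZ2] Y. He, C.-L. Xiang, G.-F. Zheng, *Optimal first order global regularity for fractional harmonic maps into spheres*, arXiv:2611.19817.
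* [JK] W. Jäger, H. Kaul, *Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems*, J. Reine Angew. Math. 343 (1983).
* [KNS] K. Kim, S. Nowak, Y. Sire, *Fine regularity of fractional harmonic maps and applications*, arXiv:2602.15715.
* [La] N. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
* [Li] X. Li, *Optimal regularity of stable harmonic maps to spheres*, arXiv:2608.20272.
* [MP] V. Millot, M. Pegon, *Minimizing 1/2-harmonic maps into spheres*, Calc. Var. PDE 59 (2020).
* [MPS] V. Millot, M. Pegon, A. Schikorra, *Partial regularity for fractional harmonic maps into spheres*, Arch. Ration. Mech. Anal. 242 (2021); arXiv:1909.11466.
* [MS] V. Millot, Y. Sire, *On a fractional Ginzburg–Landau equation and 1/2-harmonic maps into spheres*, Arch. Ration. Mech. Anal. 215 (2015).
* [MSW] V. Millot, Y. Sire, K. Wang, *Asymptotics for the fractional Allen–Cahn equation and stationary nonlocal minimal surfaces*, Arch. Ration. Mech. Anal. 231 (2019).
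* [MSY] V. Millot, Y. Sire, H. Yu, *Minimizing fractional harmonic maps on the real line in the supercritical regime*, arXiv:1710.04754.
* [Ni] L. Ni, *The entropy formula for linear heat equation*, J. Geom. Anal. 14 (2004).
* [NV1] A. Naber, D. Valtorta, *Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps*, Ann. of Math. 185 (2017).
* [NV2] A. Naber, D. Valtorta, *Stratification for the singular set of approximate harmonic maps*, Math. Z. 290 (2018).
* [Ro] J. Roberts, *A regularity theory for intrinsic minimising fractional harmonic maps*, Calc. Var. PDE 57 (2018).
* [Sch] C. Scheven, *Partial regularity for stationary harmonic maps at a free boundary*, Math. Z. 253 (2006).
* [SW] E. Stein, G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton, 1971.
* [Vi] C. Villani, *A short proof of the "concavity of entropy power"*, IEEE Trans. Inform. Theory 46 (2000).
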